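\documentclass[pra,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle #2|}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{Sequential detection of genuine multipartite nonlocality is unbounded\\ even when every qubit is recycled}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Genuine multipartite entanglement of a Greenberger-Horne-Zeilinger (GHZ) state can be witnessed arbitrarily many times in succession, whichever of its qubits are recycled, provided that the measuring devices are trusted. We show that no trust is needed. For every number of parties and every number of recycled qubits, arbitrarily many successive teams of observers can obtain correlations that no network of sources, each missing at least one party, can reproduce, even with shared randomness and post-quantum resources. Each observer chooses between two equally likely two-outcome measurements, the state is updated by the L\"uders rule, and nothing but the qubit is passed on. The result holds for every entangled state, pure or mixed, supported on the span of $\ket{0\ldots0}$ and $\ket{1\ldots1}$. For two parties, it disproves the one-sided monogamy conjecture of Cheng, Liu, Baker, and Hall, and it covers all pure entangled states. We also obtain arbitrarily long sequences that are genuinely nonlocal in Svetlichny's sense: for three parties with one recycled qubit under the same rules, and for any number of parties with all qubits recycled if the observers abstain with a fixed, arbitrarily small probability. Finally, we prove that under the two-setting rules no single strategy succeeds for infinitely many consecutive teams.
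\end{abstract}

\maketitle

\section{Introduction}

Genuine multipartite entanglement (GME) is entanglement that cannot be produced by mixing states which factorize across some cut \cite{Horodecki09,Guhne09}. An entanglement witness detects it only if the measurements are known. Genuine multipartite nonlocality is a stronger property, and it certifies GME from the observed statistics alone. Two definitions concern us here. Svetlichny's excludes models in which the parties split into two groups, with free communication inside each group \cite{Svetlichny87}. That of Coiteux-Roy, Wolfe, and Renou excludes networks in which no nonclassical source reaches all the parties \cite{CWR21}. Each implies a third, weaker notion, which excludes two groups that are internally nonsignalling \cite{Bancal13}.

A system that has been measured gently can be handed to another observer and tested again \cite{Silva15}. Brown and Colbeck showed that recycling one qubit of an entangled pair allows arbitrarily many violations of the Clauser-Horne-Shimony-Holt (CHSH) inequality \cite{CHSH69,Brown20}. For recycling of both qubits, with equally likely two-outcome measurements and L\"uders updates, Cheng, Liu, Baker, and Hall conjectured that even two disjoint pairs of observers cannot both violate it \cite{Cheng21,Cheng22}. Two-sided sharing has been achieved by changing these rules. Two observers per side succeed with strongly biased settings \cite{Cheng21} or with other, outcome-conditioned instruments \cite{Cai26}. Steffinlongo, D'Alessandro, and Renner recently reached arbitrarily many observers per side for nonmaximally entangled pure states, by sending along with each particle a memory that records how it has been measured \cite{SDR26}. They cite the conjecture as evidence that the memory is needed, and they ask about multipartite states.

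For $N$ qubits, Srivastava, Pandit, and Sen proved that trusted devices can witness GME arbitrarily often, first with one qubit recycled \cite{SPS22a} and then with any number $N_0\le N$ recycled \cite{SPS22}. The device-independent results that we know of are much more limited. The strategies studied for Svetlichny's inequality stop at two sequential observers \cite{Saha19,Zhang21}; see also \cite{Hossain25}. Unbounded sequences are known for the weaker, nonsignalling notion when $N=3$ and $N_0=1$ \cite{Xi23}, and for ordinary multipartite nonlocality when one or two qubits are recycled \cite{Shen24}. With all qubits recycled, ordinary nonlocality has been shared between two observers per site; see \cite{Qiao26} and references therein.

In this work, we keep the recycling rules of Ref.~\cite{SPS22} and strengthen its conclusion from entanglement to nonlocality. Theorem~\ref{thm:main} gives arbitrarily long sequences that are genuinely nonlocal in the sense of Ref.~\cite{CWR21}, for all $N$, all $N_0$, and all the states treated in Ref.~\cite{SPS22}. The case $N=N_0=2$ refutes the conjecture of Ref.~\cite{Cheng21}. Theorem~\ref{thm:svet} gives arbitrarily long sequences for Svetlichny's notion. Theorem~\ref{thm:finite} shows that ``arbitrarily long'' in Theorem~\ref{thm:main} cannot be replaced by ``infinite''.

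\section{Scenario}\label{sec:scenario}

We use the hierarchical recycling scenario of Ref.~\cite{SPS22}. Each of $N\ge2$ separated sites receives one qubit of a state $\rho_1$. At each of the sites $1,\ldots,N_0$, the qubit passes through a line of $n$ observers. Each remaining site has a single observer, whose measurements are fixed once and for all. The $k^{\text{th}}$ \emph{team} consists of the $k^{\text{th}}$ observer of every line, together with these single observers.

Every observer picks a setting $x\in\{0,1\}$ by a private fair coin and obtains an outcome $o\in\{0,1\}$. Neither is communicated. If $E^{k,m}_{o|x}$ are the measurement effects of the $k^{\text{th}}$ observer at site $m$, the L\"uders rule gives
\begin{equation}\label{eq:update}
\rho_{k+1}=\big(\Phi^1_k\otimes\cdots\otimes\Phi^{N_0}_k\otimes\mathrm{id}\big)(\rho_k),\qquad
\Phi^m_k(X)=\frac12\sum_{x,o}\sqrt{E^{k,m}_{o|x}}\,X\sqrt{E^{k,m}_{o|x}} .
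\end{equation}
Let $P_k$ be the conditional distribution of outcomes given settings that team $k$ obtains from $\rho_k$. We write $z_m$ for the outcome at site $m$ under setting $0$, and $a_m$ for the outcome under setting $1$.

The initial state is
\begin{equation}\label{eq:state}
\rho_1=\varrho(C):=p\,\ketbra00^{\otimes N}+(1-p)\,\ketbra11^{\otimes N}
+\frac C2\big(\ketbra01^{\otimes N}+\ketbra10^{\otimes N}\big),\qquad 0<C\le2\sqrt{p(1-p)} .
\end{equation}
Up to a local phase, these are all the entangled states supported on the span of $\ket0^{\otimes N}$ and $\ket1^{\otimes N}$. They include the GHZ state ($p=1/2$, $C=1$), the generalized GHZ states, and the mixed states of Ref.~\cite{SPS22}. We call $C$ the coherence.

We test each $P_k$ against two classes of models. A \emph{hybrid model} \cite{Svetlichny87} is a mixture of products $P_G(o_G|x_G)P_{\bar G}(o_{\bar G}|x_{\bar G})$. The nontrivial cut $G|\bar G$ may vary within the mixture, and the two factors are arbitrary, possibly signalling, conditional distributions.

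A \emph{network model} \cite{CWR21} has $N$ independent sources, of which the $j^{\text{th}}$ reaches every site except $j$, and it has unlimited shared randomness. The sources may belong to any causal theory in which devices can be duplicated. This class contains the statistics of all biseparable quantum states, in any dimension, and all hybrid models with nonsignalling factors. We need only the following property. For each value of the shared randomness, the distribution $P$ is nonsignalling, and there is a nonsignalling $N$-site distribution $\tilde P$ such that
\begin{enumerate}
\item[(I1)] every pair of sites $(m,m+1)$ has the same distribution under $\tilde P$ as under $P$;
\item[(I2)] sites $1$ and $N$ are independent under $\tilde P$.
\end{enumerate}
This is the inflation in Fig.~2 of Ref.~\cite{CWR21}. One duplicates every source, and connects site $m$ to the original of source $j$ if $j>m$ and to the duplicate if $j<m$. Neighbouring sites then use the same copy of each source that they have in common, whereas sites $1$ and $N$ share no source.

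For $N=2$, both classes reduce to local hidden-variable models.

\section{Arbitrarily long sequential detection of genuine multipartite nonlocality}

Our observers use two measurements whose axes almost coincide. The first is sharp, and the second is slightly inefficient. Such a pair disturbs the state in two ways, which can be controlled separately. It destroys most of the coherence, but the inefficiency preserves a fraction that stays positive as the angle between the axes tends to zero. It also spoils the perfect correlations in the computational basis, but this effect vanishes with the angle. We show that any nonzero coherence permits a violation at arbitrarily small angles. The efficiencies can therefore be fixed first, and the angles afterwards.

The use of parameters that grow rapidly along the sequence is due to Brown and Colbeck \cite{Brown20}. Small angles combined with inefficient detection go back to Eberhard \cite{Eberhard93}. The memory-assisted protocol of Ref.~\cite{SDR26} also has a second setting that sometimes returns a fixed outcome.

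\subsection*{Bell-type witness, measurement strategies, and recycled state}

Our witness is the following signed sum of $N+2$ probabilities:
\begin{align}\label{eq:B}
\B(P)={}&P(a_1=a_2=\cdots=a_N=1)-P(z_1=0,\;a_2=\cdots=a_N=1)\nonumber\\
&-P(a_1=1,\,z_2=1)-P(z_1=1,\,z_2=0)-\sum_{m=2}^{N-1}P(z_m\ne z_{m+1}).
\end{align}
For $N=2$, it is the Clauser-Horne expression \cite{CH74}, and $2+4\B$ is a CHSH value. Combining a bipartite Bell test with a test of agreement follows Refs.~\cite{CWR21,Mao22}; see also \cite{Batle26}.

\begin{lemma}\label{lem:B}
Every network model satisfies $\B\le0$.
\end{lemma}
\begin{proof}
By linearity, we may fix the shared randomness. Put $A=P(a_1=1)$, $\alpha=P(z_1=1)$, and $\beta=P(z_N=0)$. The first line of \eqref{eq:B} is at most $A$. By no-signalling, it is also at most
\[
P(a_2=\cdots=a_N=1)-P(z_1=0,\;a_2=\cdots=a_N=1)\le\alpha .
\]
By (I1) and (I2), it is therefore at most
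\[
A(1-\beta)+\alpha\beta=\tilde P(a_1=1,\,z_N=1)+\tilde P(z_1=1,\,z_N=0).
\]
The first event on the right implies that $a_1=z_2=1$, or that $(z_m,z_{m+1})=(0,1)$ for some $2\le m<N$. The second implies that $(z_1,z_2)=(1,0)$, or that $(z_m,z_{m+1})=(1,0)$ for some $2\le m<N$. By the union bound and (I1), the right-hand side is at most the sum of the probabilities subtracted in the second line of \eqref{eq:B}.
\end{proof}

Throughout, setting $0$ is the projective measurement in the basis $\{\ket0,\ket1\}$. Setting $1$ has the effects
\begin{equation}\label{eq:povm}
E_{1|1}=\eta\,\ketbra vv,\qquad E_{0|1}=\mathbb I-\eta\,\ketbra vv ,
\end{equation}
with an efficiency $0<\eta\le1$ and a real unit vector $\ket v$. We say that $\ket v$ has \emph{tilt} $\theta$ if its line makes an angle $\theta$ with that of $\ket0$ or $\ket1$, whichever is nearer. The non-sequential observers use $\eta=1$.

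Let $\Delta$ and $\Delta_v$ denote complete dephasing in the computational basis and in the basis containing $\ket v$, and put $r=\sqrt{1-\eta}$. Since $\sqrt{E_{0|1}}=r\ketbra vv+\ketbra{v^\perp}{v^\perp}$, the channel in \eqref{eq:update} is
\begin{equation}\label{eq:channel}
\Phi=\tfrac12\Delta+\tfrac r2\,\mathrm{id}+\tfrac{1-r}2\,\Delta_v .
\end{equation}
In Theorem~\ref{thm:svet}(a), and only there, an observer abstains with probability $\nu>0$, and the channel is $\nu\,\mathrm{id}+(1-\nu)\Phi$. Elsewhere $\nu=0$.

\begin{lemma}\label{lem:state}
Suppose that the sequential observers of team $j$ have efficiency $\eta_j$, and that the sines of their tilts are at most $t_j$. Define
\[
C_1=C,\qquad C_{j+1}=\Big(\nu+\tfrac{1-\nu}2\sqrt{1-\eta_j}\Big)^{N_0}C_j .
\]
Then $\|\rho_k-\varrho(C_k)\|_1\le N\sum_{j<k}t_j$.
\end{lemma}
\begin{proof}
If $\Delta_v$ is replaced by $\Delta$, the channel preserves diagonal entries and multiplies off-diagonal ones by $\nu+(1-\nu)r/2$. The modified channels thus take $\varrho(C_1)$ to $\varrho(C_k)$.

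Now $\Delta_v(X)=(X+U_vXU_v)/2$ with $U_v=2\ketbra vv-\mathbb I$, and $U_v$ is at operator-norm distance $2\sin\theta$ from one of $\pm\sigma_z$. Hence $\|(\Delta_v-\Delta)(\rho)\|_1\le2\sin\theta$ for every $N$-qubit state $\rho$, where the maps act on one site. The weight of $\Delta_v$ is at most $1/2$, so one replacement changes the state by at most $\sin\theta$. Make the replacements one at a time, and use the contractivity of the trace norm under channels.
\end{proof}

When only one qubit is recycled, we need a finer estimate. The channels \eqref{eq:channel} are self-dual, so an effect $X$ of the $k^{\text{th}}$ observer acts on the initial qubit as $X'=\Phi_1\circ\cdots\circ\Phi_{k-1}(X)$.

\begin{lemma}\label{lem:effect}
Suppose that the observers $j<k$ at a site have $\eta=3/4$, and that the sines of their tilts are at most $\tau_j$. Put $T=\sum_{j<k}\tau_j$. For every real effect $X$,
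\[
|X'_{01}-4^{1-k}X_{01}|\le T,\qquad |X'_{ii}-X_{ii}|\le T\,(|X_{01}|+T)\quad(i=0,1).
\]
\end{lemma}
\begin{proof}
Write an effect as $b_0\mathbb I+b_x\sigma_x+b_z\sigma_z$, where $b_x^2+b_z^2\le1/4$. Let $(\xi,0,\zeta)$ be the Bloch vector of $\ket v$ for observer $j$, so that $|\xi|\le2\tau_j$. The map $\Phi_j$ fixes $b_0$ and sends
\[
b_x\mapsto\tfrac14b_x+\tfrac14\xi(\xi b_x+\zeta b_z),\qquad
b_z\mapsto b_z+\tfrac14\xi(\zeta b_x-\xi b_z).
\]
The two correction terms have moduli at most $\tau_j$ and $\tau_j(|b_x|+\tau_j)$, respectively. Summing the former gives the first claim. It also shows that $|b_x|\le|X_{01}|+T-\tau_j$ just before $\Phi_j$ is applied. Summing the latter then gives the second claim.
\end{proof}

\subsection*{Hierarchical recycling of GHZ, generalized GHZ, and mixed states}

For setting $1$, take
\begin{equation}\label{eq:vectors}
\ket{v_1}=\frac{\ket0+u_1\ket1}{\sqrt{1+u_1^2}},\qquad
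\ket{v_m}=\frac{u_m\ket0+\ket1}{\sqrt{1+u_m^2}}\quad(2\le m\le N),
\end{equation}
with $0<u_m<1$. Suppose that the sequential observers have efficiency $\eta$, that all $u_m$ are at most $t$, and that $u_1=u_2u_3\cdots u_N$. The product of the vectors \eqref{eq:vectors} then has the same overlap, $u_1\prod_m(1+u_m^2)^{-1/2}$, with $\ket0^{\otimes N}$ and with $\ket1^{\otimes N}$.

On a state $\varrho(c)$, the first probability in \eqref{eq:B} is therefore $\eta^{N_0}(1+c)u_1^2/\prod_m(1+u_m^2)$. The second is at most $pu_1^2$, the third is at most $(1-p)u_1^2$, and the others vanish. If
\begin{equation}\label{eq:conditions}
\eta=1-\frac{c}{8N_0},\qquad Nt^2\le\frac c8,
\end{equation}
then $\eta^{N_0}(1+t^2)^{-N}\ge(1-c/8)^2\ge1-c/4$. Since $c\le1$, we obtain
\begin{equation}\label{eq:margin}
\B\ge u_1^2\big[(1+c)(1-c/4)-1\big]\ge\frac{c\,u_1^2}{2}.
\end{equation}
The efficiency in \eqref{eq:conditions} is below one and does not depend on the tilts. This leads to our main theorem.

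\begin{theorem}\label{thm:main}
Let $N\ge2$, $1\le N_0\le N$, and $n\ge1$, and let $\rho_1$ be any state of the form \eqref{eq:state}. There is a strategy in the scenario of Sec.~\ref{sec:scenario} with $\B(P_k)>0$ for all $k=1,\ldots,n$. Hence none of the $n$ teams admits a network model, and each of them detects GME device-independently.
\end{theorem}

\begin{proof}
\emph{Case $N_0\ge2$.} Define the efficiencies forwards, starting from $C_1=C$:
\begin{equation}\label{eq:forward}
\eta_k=1-\frac{C_k}{8N_0},\qquad C_{k+1}=C_k\Big(\frac{C_k}{32N_0}\Big)^{N_0/2}.
\end{equation}
These $C_k$ are the coherences of Lemma~\ref{lem:state}, and they are positive and decreasing. Define the tilt parameters backwards:
\begin{equation}\label{eq:backward}
t_n=\sqrt{\frac{C_n}{8N}},\qquad \tau_k=t_k^{N_0-1}\,t_n^{N-N_0},\qquad t_{k-1}=\frac{C_k\tau_k^2}{4N(N+2)} .
\end{equation}
Since $N_0\ge2$, we have $\tau_k\le t_k$ and $t_{k-1}\le t_k/2$.

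Team $k$ uses \eqref{eq:vectors} with $u_1=\tau_k$, with $u_m=t_k$ for $2\le m\le N_0$, and with $u_m=t_n$ for $m>N_0$. The measurements of the non-sequential observers are thus independent of $k$. We have $u_1=u_2\cdots u_N$, and \eqref{eq:conditions} holds with $c=C_k$ and $t=t_n$. By \eqref{eq:margin}, these measurements give $\B\ge C_k\tau_k^2/2$ on $\varrho(C_k)$.

By Lemma~\ref{lem:state}, $\|\rho_k-\varrho(C_k)\|_1\le2Nt_{k-1}$. Each of the $N+2$ probabilities in \eqref{eq:B} therefore differs between the two states by at most $Nt_{k-1}$. It follows that
\begin{equation}\label{eq:violation}
\B(P_k)\ge\frac{C_k\tau_k^2}2-N(N+2)\,t_{k-1}=\frac{C_k\tau_k^2}4>0 .
\end{equation}

\emph{Case $N_0=1$.} Define recursively
\[
M_k=\sum_{j<k}\mu_j,\qquad \mu_k=4^k(1+M_k)^2/C .
\]
For a small $t>0$, put $\varepsilon=t^{N-1}$ and $\kappa=(1+t^2)^{1-N}$. Sites $2,\ldots,N$ use $u_m=t$. The $k^{\text{th}}$ observer at site $1$ uses $\eta=3/4$ and $u_1=\tau_k:=\mu_k\varepsilon$.

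Apply Lemma~\ref{lem:effect}, with $T=M_k\varepsilon$, to $F=(E_{1|1})'$ and $Z=(\ketbra00)'$. It gives
\begin{equation}\label{eq:entries}
F_{01}\ge\frac{3\cdot4^{-k}\tau_k}{1+\tau_k^2}-T,\qquad F_{11}\le(\tau_k+T)^2,\qquad
|Z_{01}|\le T,\qquad f:=Z_{11}=1-Z_{00}\le T^2 .
\end{equation}
Evaluating \eqref{eq:B} on $\rho_1$ with these effects, we find
\begin{align*}
\B(P_k)={}&\kappa\big[pF_{00}\varepsilon^2+(1-p)F_{11}+CF_{01}\varepsilon\big]
-\kappa\big[p(1-f)\varepsilon^2+(1-p)f+CZ_{01}\varepsilon\big]-(1-p)F_{11}-pf\\
\ge{}&\frac{3\cdot4^{-k}\kappa\,C\tau_k\varepsilon}{1+\tau_k^2}-(\varepsilon+T)^2-(1-\kappa)(\tau_k+T)^2 .
\end{align*}
As $t\to0$, the last line divided by $\varepsilon^2$ tends to
\[
3\cdot4^{-k}C\mu_k-(1+M_k)^2=2(1+M_k)^2>0 .
\]
One sufficiently small $t$ therefore works for all $k\le n$.
\end{proof}

\subsection*{Two-sided recycling of a Bell state}

The conjecture of Ref.~\cite{Cheng21} concerns the scenario of Sec.~\ref{sec:scenario} with $N=N_0=n=2$. It states that two pairs of observers can both violate the CHSH inequality only if they have an observer in common. Theorem~\ref{thm:main} contradicts it.

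\begin{corollary}\label{cor:chsh}
The one-sided monogamy conjecture is false. Under its assumptions, arbitrarily many disjoint pairs of observers can violate the CHSH inequality with one Bell state.
\end{corollary}

Here is a counterexample that can be checked without the estimates above. Take the state $(\ket{00}+\ket{11})/\sqrt2$. In the first pair, each observer measures $\sigma_z$ for setting $0$. For setting $1$, their $\pm1$-valued observables $E_{1|1}-E_{0|1}$ are
\[
A=-\tfrac14\mathbb I+\tfrac34\big(\sqrt u\,\sigma_x+\sqrt{1-u}\,\sigma_z\big),\qquad
B=-\tfrac14\mathbb I+\tfrac34\big(\sqrt u\,\sigma_x-\sqrt{1-u}\,\sigma_z\big).
\]
These have the form \eqref{eq:povm} with $\eta=3/4$. The CHSH value is
\[
S_1=\avg{\sigma_z\otimes\sigma_z}+\avg{A\otimes\sigma_z}-\avg{\sigma_z\otimes B}+\avg{A\otimes B}
=\tfrac12+\tfrac98u+\tfrac32\sqrt{1-u}.
\]
By \eqref{eq:channel}, the two channels act on the $(x,z)$ Bloch components as
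\[
K_\pm=\frac14\begin{pmatrix}1+u&\pm\sqrt{u(1-u)}\\ \pm\sqrt{u(1-u)}&4-u\end{pmatrix}.
\]
The correlation matrix of $\rho_2$ in this plane is $K_+K_-$. Its diagonal entries are
\[
c_x=\frac{1+u+2u^2}{16},\qquad c_z=1-\frac{9u}{16}+\frac{u^2}8 .
\]
The second pair measures $\sigma_z,\sigma_x$ on one side and $(c_z\sigma_z\pm c_x\sigma_x)/\sqrt{c_x^2+c_z^2}$ on the other. It obtains
\[
S_2=2\sqrt{c_z^2+c_x^2}\ge2\sqrt{1-\tfrac98u+\tfrac1{256}} .
\]
At $u=1/400$, we have $S_1>2.0009$ and $S_2>2.001$. The observables $A$ and $B$ have biased outcomes, which the conjecture allows. The example is consistent with the monogamy relations proved for these two pairs in Refs.~\cite{Cheng21,Cheng22}, which cover restricted families of measurements.

\subsection*{Sequential detection of Svetlichny nonlocality}

Lemma~\ref{lem:B} uses no-signalling, which may fail inside the groups of a hybrid model. We therefore construct a second inequality. It rests on the fact that, even in a hybrid model, each outcome is independent of at least one other site's setting. For three parties, an inequality for hybrid models suited to weakly entangled GHZ states was found in Ref.~\cite{Bancal10}.

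Let $x\in\{0,1\}^N$ be a string of settings with $|x|$ ones, and let $\mathbf0$ and $\mathbf1$ be the constant strings. Define three functions of the outcomes:
\begin{itemize}
\item $h_x=\sum_mx_mo_m$ counts the outcomes $1$ among the sites with setting $1$;
\item $g_x$, for $x\ne\mathbf1$, is the outcome of the last site with setting $0$;
\item $d_x$ is $1$ if two sites with setting $0$ have different outcomes, and is $0$ otherwise.
\end{itemize}
With $w=\lfloor N/2\rfloor$, $\Gamma=N^22^{N-1}$, and $y^+=\max\{y,0\}$, put
\begin{equation}\label{eq:J}
\J(P)=\sum_{x\ne\mathbf1}(-1)^{N-|x|+1}\avg{g_xh_x}-w\avg{g_{\mathbf0}}-\avg{(h_{\mathbf1}-w)^+}-\Gamma\sum_x\avg{d_x}.
\end{equation}
Each average is taken at the settings shown in the subscript.

\begin{lemma}\label{lem:J}
Every hybrid model and every network model satisfies $\J\le0$. Hence so does every mixture of the two.
\end{lemma}
\begin{proof}
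Suppose that, for every $m$, the mean of $o_m$ does not depend on $x_j$ for some $j\ne m$. Its sum over all $x$ with $x_m=1$, weighted by $(-1)^{N-|x|}$, then vanishes. Adding over $m$ gives
\begin{equation}\label{eq:identity}
\sum_{x\ne\mathbf1}(-1)^{N-|x|+1}\avg{h_x}=\avg{h_{\mathbf1}}.
\end{equation}
If every $g_x$ is replaced by the same constant $g\in\{0,1\}$, the first three terms of \eqref{eq:J} become
\begin{equation}\label{eq:constant}
g\avg{h_{\mathbf1}-w}-\avg{(h_{\mathbf1}-w)^+}\le0 .
\end{equation}

For hybrid models, it suffices to treat a deterministic strategy with a fixed cut $G|\bar G$. Each outcome is independent of the settings across the cut, so \eqref{eq:identity} holds. If some $d_x$ equals $1$, then $\J\le\sum_x|x|-\Gamma=N2^{N-1}-\Gamma\le0$. Otherwise, let $g$ be the common outcome at $x=\mathbf0$. Consider any $x$ and any site $j$ with $x_j=0$, and label the groups so that $j\in G$. At the settings $(x_G,\mathbf0_{\bar G})$, site $j$ answers as it does at $x$, and every site in $\bar G$ answers $g$. As there is no disagreement, site $j$ answers $g$. Thus $g_x=g$ for all $x\ne\mathbf1$, and \eqref{eq:constant} applies.

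For network models, fix the shared randomness. No-signalling gives \eqref{eq:identity}. Put $d=\avg{d_{\mathbf0}}$, $\alpha=P(z_1=1)$, and $\beta=P(z_N=0)$. By (I1) and (I2),
\[
\min\{\alpha,1-\alpha\}\le\alpha\beta+(1-\alpha)(1-\beta)=\tilde P(z_1\ne z_N)\le(N-1)d .
\]
Hence there is a constant $g$ with $P(z_1\ne g)\le(N-1)d$, and so $P(z_j\ne g)\le Nd$ for every $j$. Replacing every $g_x$ by $g$ changes the first three terms of \eqref{eq:J} by at most
\[
\Big(w+\sum_{x\ne\mathbf1}|x|\Big)Nd\le\Gamma d .
\]
Together with \eqref{eq:constant}, this gives $\J\le0$.
\end{proof}

We now evaluate $\J$ on $\varrho(c)$. Let setting $0$ be the computational basis, and let $F^m$ be any real effect for outcome $1$ of setting $1$ at site $m$. For $i=0,1$, let $\mathbb E_i$ denote the expectation when $h$ is a sum of independent bits with means $F^1_{ii},\ldots,F^N_{ii}$.

All $d_x$ vanish. For $x\ne\mathbf1$, the coherence does not contribute, and $\avg{g_xh_x}=(1-p)\sum_mx_mF^m_{11}$. The first two terms of \eqref{eq:J} therefore add up to $(1-p)\,\mathbb E_1(h-w)$. For the third term,
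\[
\avg{(h_{\mathbf1}-w)^+}=p\,\mathbb E_0(h-w)^++(1-p)\,\mathbb E_1(h-w)^+
+c\prod_mF^m_{01}\sum_{h=0}^N(-1)^{N-h}\binom Nh(h-w)^+ .
\]
The last sum is the $N^{\text{th}}$ forward difference of $(h-w)^+$ at $h=0$. The second difference of this function is the indicator of $h=w-1$, so the sum equals $(-1)^{N-w-1}\binom{N-2}{w-1}$. Consequently,
\begin{equation}\label{eq:Jvalue}
\J=(-1)^{N-w}\binom{N-2}{w-1}\,c\prod_mF^m_{01}-p\,\mathbb E_0(h-w)^+-(1-p)\,\mathbb E_1(w-h)^+ .
\end{equation}

\begin{theorem}\label{thm:svet}
Let $n\ge1$, and let $\rho_1$ be any state of the form \eqref{eq:state}. In each of the following cases, there is a strategy with $\J(P_k)>0$ for all $k\le n$, so that every team excludes both hybrid and network models.
\begin{enumerate}
\item[(a)] $N\ge2$ is arbitrary and $N_0=N$. Each observer has a third setting, chosen privately with a prescribed probability $\nu\in(0,1)$, which leaves the qubit untouched. The other two settings are equally likely and projective.
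\item[(b)] $N=3$ and $N_0=1$, in the unmodified scenario of Sec.~\ref{sec:scenario}.
\end{enumerate}
\end{theorem}

In (a), $\nu$ can be arbitrarily small and need not depend on $n$ or $N$. Abstaining is a choice of setting, so evaluating $\J$ involves no postselection on outcomes.

\begin{proof}
(a) Take $\eta=1$ and $\ket{v_m}=s\ket0+\sqrt{1-s^2}\,\ket1$, except that $s$ is replaced by $(-1)^{N-w}s$ at site $1$. For integers $h\ge0$, we have $(h-w)^+\le\binom h{w+1}$. Applying this to the number of ones, and the analogous bound to the number of zeros, gives
\[
\mathbb E_0(h-w)^+\le\binom N{w+1}s^{2(w+1)},\qquad
\mathbb E_1(w-h)^+\le\binom N{N-w+1}s^{2(N-w+1)} .
\]
Both are at most $2^Ns^{N+1}$. For $0<s\le c/2^{N+2}$, Eq.~\eqref{eq:Jvalue} thus yields
\[
\J\ge s^N\big[c(1-s^2)^{N/2}-2^Ns\big]\ge\frac{c\,s^N}2\qquad\text{on }\varrho(c).
\]

For any measurements, $\J$ is the expectation of an operator of norm at most $L=2^N(N+\Gamma)$. The coherences of Lemma~\ref{lem:state} are now $C_k=\nu^{N(k-1)}C$. Let team $k$ use $s=s_k$, where
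\[
s_n=\frac{C_n}{2^{N+2}},\qquad s_{k-1}=\frac{C_ks_k^N}{8LN}.
\]
Then $s_{k-1}\le s_k/2$ and $s_k\le C_k/2^{N+2}$. Lemma~\ref{lem:state} gives
\[
\J(P_k)\ge\frac{C_ks_k^N}2-2LNs_{k-1}=\frac{C_ks_k^N}4>0 .
\]

(b) Here $w=1$ and $\Gamma=36$. Sites $2$ and $3$ use $\ket v=s\ket0+\sqrt{1-s^2}\,\ket1$. The $k^{\text{th}}$ observer at site $1$ uses $\eta=3/4$ and $\ket v\propto\tau_k\ket0+\ket1$, with $\tau_k=\mu_ks^2$ and constants $\mu_k>0$ chosen below. Put $M_k=\sum_{j<k}\mu_j$ and $T=M_ks^2$. The bounds \eqref{eq:entries} hold again, with $F_{00}$ in place of $F_{11}$.

The outcome $z_1$ enters $\J$ only through $\avg{z_1(a_2+a_3)}$ and through $\avg{d_x}$ for $x=000,001,010$. The former depends only on two-site marginals of $\rho_1$, which are diagonal. Each of the latter involves a computational-basis measurement at site $2$ or $3$. In these terms, the earlier observers therefore act as a flip of $z_1$ with probability $f\le T^2$. This lowers $\J$ by at most $(2+3\Gamma)f\le110\,T^2$, compared with \eqref{eq:Jvalue} for $c=C$ and $F^1=F$.

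In that formula, $\mathbb E_0(h-1)^+\le s^4+2s^2F_{00}=s^4+O(s^6)$ and $\mathbb E_1(1-h)^+\le s^4$. The first term is $CF_{01}s^2(1-s^2)$. Hence
\[
\liminf_{s\to0}\frac{\J(P_k)}{s^4}\ge3\cdot4^{-k}C\mu_k-M_k-1-110M_k^2 .
\]
The recursive choice $\mu_k=4^k(1+M_k+110M_k^2)/C$ makes the right-hand side positive. One sufficiently small $s$ then works for all $k\le n$.
\end{proof}

\subsection*{Hierarchical recycling in higher dimensions}

Consider, in any finite local dimension, a state
\begin{equation}\label{eq:qudit}
\rho_1=\sum_{i,j}r_{ij}\,\ketbra ij^{\otimes N}.
\end{equation}
It is fully separable if the matrix $(r_{ij})$ is diagonal. Otherwise, after relabelling the levels and applying a local phase, we may assume that $r_{01}>0$.

Extend each effect for outcome $1$ by zero on the levels $i\ge2$. All Kraus operators then commute with the local projector onto the span of $\ket0$ and $\ket1$. The statistics are therefore a mixture of two parts. With weight $r_{00}+r_{11}$, they are those of a state \eqref{eq:state}. With the remaining weight, every outcome is $0$, which gives $\B=\J=0$. The violations are thus multiplied by $r_{00}+r_{11}>0$, and we have the following.

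\begin{corollary}
Theorems~\ref{thm:main} and \ref{thm:svet} hold for every entangled state of the form \eqref{eq:qudit}. In particular, by the Schmidt decomposition, every finite-dimensional pure entangled bipartite state gives CHSH violations to arbitrarily many disjoint pairs of observers, without ancillas or memory.
\end{corollary}

\section{Comparing the levels of the hierarchy, and a limit common to all}

In the strategy of Theorem~\ref{thm:main}, the coherences of Lemma~\ref{lem:state} are
\[
C_k=4^{1-k}C\quad(N_0=1),\qquad
C_k=32N_0\Big(\frac C{32N_0}\Big)^{(1+N_0/2)^{k-1}}\quad(N_0\ge2).
\]
They do not depend on $N$, and they fall faster when more qubits are recycled.

For $N_0\ge2$, put $\ell=\ln[4N(N+2)/C_n]$. Equation~\eqref{eq:backward} gives $t_n\ge e^{-\ell}$ and $t_{k-1}\ge e^{-\ell}t_k^{2N-2}$. The bound in \eqref{eq:violation} exceeds $t_{k-1}$, so by induction
\[
\min_{k\le n}\B(P_k)\ge\exp\big[-\ell\,(2N-1)^n\big].
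\]
This guaranteed violation is doubly exponentially small in $n$, and we have not optimized it. For fixed $n$, the inequalities are strict, so they survive sufficiently small errors in the state and the measurements.

Some decay is unavoidable at every level of the hierarchy. We say that a team \emph{succeeds} if its statistics cannot be reproduced by local measurements on a biseparable state of any dimension. Excluding hybrid models or network models implies success.

\begin{theorem}\label{thm:finite}
Consider the scenario of Sec.~\ref{sec:scenario} with $N_0\ge1$, an arbitrary $N$-qubit initial state, and arbitrary two-outcome measurements. Put $\gamma=(2+\sqrt3)/4<1$. If the first $k$ teams succeed, then $\rho_{k+1}$ is within $2\gamma^{k/2}$, in trace norm, of a biseparable state. Moreover, there is no infinite sequence of teams that all succeed.
\end{theorem}

\begin{proof}
Consider the observer at site $1$ in a successful team. The two measurements of this observer are not jointly measurable. Otherwise, the qubit could be replaced by a classical record of the joint measurement, and the resulting state would be biseparable.

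For setting $x$, write $E_{1|x}=\lambda_x\Pi_x+(1-\lambda_x)q_x\mathbb I$. Here $\Pi_x$ is a rank-one projector with Bloch vector $\mathbf n_x$, $\lambda_x$ is the gap between the eigenvalues, and $0\le q_x\le1$. If $\lambda_0+\lambda_1\le1$, the measurements are jointly measurable: measure $\Pi_0$ with probability $\lambda_0$, $\Pi_1$ with probability $\lambda_1$, and nothing otherwise, and answer each unmeasured setting $x$ by a coin of bias $q_x$. They are also jointly measurable if they commute. Hence $\lambda_0+\lambda_1>1$, and $\mathbf n_0,\mathbf n_1$ are linearly independent.

If $E_{1|x}$ has eigenvalues $e_\pm$, its L\"uders channel acts on Bloch vectors as $R_xI+(1-R_x)\mathbf n_x\mathbf n_x^{\mathsf T}$, where \cite{Cheng21}
\[
R_x=\sqrt{e_+e_-}+\sqrt{(1-e_+)(1-e_-)}\le\sqrt{1-\lambda_x^2}.
\]
Thus $R_0,R_1<1$, and by concavity $\bar R=(R_0+R_1)/2<\sqrt3/2$. The averaged channel has Bloch matrix $K=\bar RI+Q$, where $Q$ is positive semidefinite, of rank two, and of trace $1-\bar R$. The largest eigenvalue of $K$ is therefore below $1$, and the second largest is at most $(1+\bar R)/2<\gamma$.

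Let $\omega_1\ge\omega_2\ge\omega_3$ be the singular values of $K_k\cdots K_1$. The product of the two largest singular values is submultiplicative, so
\[
\omega_1\le\|K_1\|<1,\qquad \omega_3\le\omega_2\le\sqrt{\omega_1\omega_2}\le\gamma^{k/2}.
\]
A unital qubit channel with $\omega_1+\omega_2+\omega_3\le1$ breaks entanglement \cite{Ruskai03}. Indeed, with probability $\omega_i$ one can measure the spin along the $i^{\text{th}}$ right singular vector and prepare the same spin value along the left one, and otherwise prepare $\mathbb I/2$.

Setting $\omega_2=\omega_3=0$ gives such a channel at site $1$. This removes from $\rho_{k+1}$ two terms of trace norms at most $\omega_2$ and $\omega_3$, which proves the first claim. If all teams in an infinite sequence succeeded, then $\|K_1\|+2\gamma^{k/2}\le1$ would hold for some $k$. The state $\rho_{k+1}$ would then be biseparable, contradicting the success of team $k+1$.
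\end{proof}

In particular, after $k$ successful teams, every strategy has $\B(P_{k+1})\le(N+2)\gamma^{k/2}$. The dependence of our measurements on the target length $n$ is also unavoidable.

\section{Conclusion}

We have shown that the unbounded sequential detection of GME established in Ref.~\cite{SPS22} can be made device-independent. This holds at every level of the recycling hierarchy, for the same initial states and under the same rules. Each team excludes all networks of $(N-1)$-partite sources with shared randomness, which is a stronger conclusion than GME. For two parties, the construction disproves the one-sided monogamy conjecture, and it shows that no memory is needed for arbitrarily many disjoint pairs to violate the CHSH inequality. A second inequality gives arbitrarily long sequences of Svetlichny nonlocality. Under the two-setting rules, a successful sequence can have any finite length but cannot be infinite, and its violations must decay at least exponentially.

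Three questions remain open. First, our result on Svetlichny nonlocality with all qubits recycled uses a third, idle setting, and we do not know whether two equally likely settings suffice. Second, our teams consist of observers at the same position in their lines. The memory-assisted protocol of Ref.~\cite{SDR26} also gives violations between observers at different positions, and our counterexample does not decide the part of the conjecture of Ref.~\cite{Cheng21} that concerns the two crossed pairs. Third, there is a gap between the doubly exponentially small violations that we guarantee and the exponential upper bound of Theorem~\ref{thm:finite}.

\end{document}
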